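# Low-mass diffraction from the ISR to the LHC for any number of Good–Walker eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive bounds on how the cross section for low-mass proton dissociation, $\sigma^{\rm D}$, can change between two energies. They hold for any number of Good–Walker eigenstates and are written in terms of the elastic amplitude. For eikonal models with constant couplings and a common opacity profile we obtain the best possible upper and lower bounds, under a monotonicity condition satisfied by an exponential diffraction cone. For such a cone, 2 mb at the CERN-ISR implies $3.0\le\sigma^{\rm D}\le5.1$ mb at 7 TeV. A nearly identical lower bound holds for other unitarisation schemes, for a saturation scale which is local in impact parameter, and for ordered eigenstates with different form factors. It is approached when one eigenstate is rare and strongly absorbed. The slow growth of $\sigma^{\rm D}$ therefore does not require energy-dependent pomeron couplings. A single Regge pole with constant couplings describes $\sigma_{\rm tot}$ and $\sigma_{\rm el}$ from 62.5 GeV to 13 TeV, while $\sigma^{\rm D}$ rises only from 2.1 to 3.1 mb.

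## 1 Introduction

The LHC information on low-mass dissociation raises two questions. First, can the cross section stay almost flat while $\sigma_{\rm el}$ triples? It is 2–3 mb at the CERN-ISR, and TOTEM find $2.62\pm2.17$ mb at 7 TeV [1]. Second, can it keep pace with $\sigma_{\rm el}$? A recent indirect extraction gives $5.1\pm2.4$, $9.0\pm2.6$ and $10.9\pm2.3$ mb at 7, 8 and 13 TeV. These values are close to $\sigma_{\rm el}/3$, as at the ISR [2].

Khoze, Martin and Ryskin (KMR) [3] studied the first question in a two-channel eikonal, based on the Good–Walker (GW) formalism [4]. With constant couplings and 2 mb at the ISR, the smallest value they reached at 7 TeV was about 5 mb. To go lower they either ascribed half of the ISR cross section to contributions which die away, or let the couplings depend on energy. Their preferred model, of the second kind, gives $2.1\to3.2$ mb. Later fits gave $2.6\to3.8$ mb with running couplings [5] and $2.35\to5.0$ mb with constant couplings [6].

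Such fits do not show which values are possible, since each uses two eigenstates and a particular parametrisation. The general constraint is the Pumplin bound [7], which allows up to 24 mb at 7 TeV and does not relate different energies. Block et al. [8] used it to limit the growth of dissociation, and remarked that there is no comparable lower bound.

Here we obtain bounds from both sides. That dissociation comes from the grey rim of the proton has long been understood [9]. The new step is to compare two energies at equal values of the elastic amplitude, rather than at equal impact parameter. The unknown structure of the proton then enters through one function, whose extreme forms can be found.

## 2 Good–Walker formalism

### 2.1 Observables

Let $p_i$ be the probability of eigenstate $i$ in the proton. The number of eigenstates is finite but arbitrary. A beam–target pair $a=(i,k)$ has weight $P_a=p_ip_k$ and amplitude $T_a(b,s)$, with $0\le T_a\le1$; real parts are neglected. Writing $\langle\dots\rangle$ for the average over pairs, we define

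$$T=\langle T_a\rangle,\qquad V=\langle T_a^2\rangle-T^2 .$$

Then

$$\sigma_{\rm tot}=2\int d^2b\,T,\qquad \sigma_{\rm el}=\int d^2b\,T^2,\qquad \sigma^{\rm D}=\int d^2b\,V, \tag{1}$$

where $\sigma^{\rm D}$ includes single and double dissociation. Since $T_a^2\le T_a$, we have the Pumplin bound

$$0\le V\le T(1-T). \tag{2}$$

Consider two energies $s_1<s_2$. We assume that $T(b,s_j)$ is smooth and falls to zero with $\partial T/\partial b<0$ for $b>0$. Its central values $h_j=T(0,s_j)$ are taken to satisfy $h_1\le h_2<1$. Let $b_j(\tau)$ be the impact parameter at which $T=\tau$, and put

$$f_j(\tau)=-\pi\,\frac{d\,b_j^2}{d\tau},\qquad v_j(\tau)=V\big(b_j(\tau),s_j\big),$$

with $f_j=0$ for $\tau>h_j$. Thus $f_j\,d\tau$ is the area of the ring in which the elastic amplitude lies between $\tau$ and $\tau+d\tau$. It is fixed by elastic scattering alone. In this variable

$$\sigma^{\rm D}_j=\int_0^1 d\tau\, v_j(\tau)f_j(\tau). \tag{3}$$

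### 2.2 Three classes of models

**(E) Factorised eikonals.** Here

$$T_{ik}=1-\exp[-\gamma_i\gamma_k\,\omega(b,s)], \tag{4}$$

with constant $\gamma_i>0$. The function $\omega\ge0$ is arbitrary, so no trajectory or form factor is assumed. This form is used, for example, by Lipari and Lusignoli [10].

**(L) Local models.** More generally, let $T_a=\Phi_a(\omega(b,s))$. The functions $\Phi_a$ do not depend on $b$ or $s$, and $\langle\Phi_a\rangle$ is strictly increasing. This class contains (E) and allows any absorptive unitarisation. It also allows couplings which depend on a saturation scale $k_{\rm min}$, as in [3], provided $k_{\rm min}$ is a function of the local density $\omega(b,s)$.

**(O) Ordered eigenstates with different form factors.** Let $T_a=\Phi(\Omega_a)$ with $\Phi$ increasing; for the eikonal, $\Phi=1-e^{-\Omega/2}$. The opacities $\Omega_a>0$ evolve with one pole, $\alpha_P=1+\Delta+\alpha'_Pt$, where $\Delta\ge0$ and $\alpha'_P\ge0$. We require that the pairs can be numbered so that, at $s_1$, each ratio

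$$r_a(b)=\Omega_{a+1}/\Omega_a$$

is at least 1 and is non-decreasing in $b$. That is, the more opaque configurations are also the more extended. For two channels the order is weak–weak, weak–strong, strong–strong.

If $\alpha'_P>0$ we also need the rim to move outwards faster than diffusion smears it. To be precise, there must be constants $\mu,\nu>0$ such that, at $s_1$,

$$|\partial_b\ln\Omega_a|\le\mu,\qquad \partial_b^2r_a\ge-\nu\,\partial_b r_a, \tag{5}$$

and such that, for all $\tau<h_1$,

$$b_2(\tau)-b_1(\tau)\ge\alpha'_P\,(2\mu+\nu)\ln(s_2/s_1). \tag{6}$$

### 2.3 Dispersion at equal elastic amplitude

In class (L) the value of $T$ determines $\omega$, and hence every $T_a$. So $v_1$ and $v_2$ are the same function, which we call $v$. In class (O) the dispersion can only grow. In both cases

$$v_2(\tau)\ge v_1(\tau)\qquad\text{for }\tau<h_1. \tag{7}$$

The proof for (O) is given in Appendix A. It uses the following elementary case of the cut criterion of Karlin and Novikoff [11].

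**Lemma.** Let $\langle x_a\rangle=\langle y_a\rangle$, with $x_a$ non-decreasing in $a$. Suppose that $y_a\le x_a$ for $a\le m$ and $y_a\ge x_a$ for $a>m$. Then $\langle y_a^2\rangle\ge\langle x_a^2\rangle$.

Indeed,

$$\langle y_a^2\rangle-\langle x_a^2\rangle=\langle(y_a-x_a)^2\rangle+2\langle(y_a-x_a)(x_a-x_m)\rangle ,$$

and no term is negative. In particular, the Lemma applies to positive sequences with equal means when both $x_a$ and $y_a/x_a$ are non-decreasing.

## 3 Bounds on the energy dependence

### 3.1 General bounds

Write $[x]_+=\max(x,0)$.

**Result 1.** *In classes (L) and (O), for every $\kappa>0$,*

$$\sigma^{\rm D}_2\ \ge\ \kappa\,\sigma^{\rm D}_1-\int_0^1d\tau\,\tau(1-\tau)\,[\kappa f_1-f_2]_+ . \tag{8}$$

*In class (L) we also have*

$$\sigma^{\rm D}_2\ \le\ \kappa\,\sigma^{\rm D}_1+\int_0^1d\tau\,\tau(1-\tau)\,[f_2-\kappa f_1]_+ . \tag{9}$$

To prove (8), use (3) and (7) to get

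$$\sigma^{\rm D}_2\ge\int_0^{h_1}d\tau\,v_1f_2=\kappa\sigma^{\rm D}_1-\int_0^{h_1}d\tau\,v_1(\kappa f_1-f_2),$$

and apply (2). For (9), apply (2) to $\sigma^{\rm D}_2-\kappa\sigma^{\rm D}_1=\int d\tau\, v\,(f_2-\kappa f_1)$.

Thus, if every ring grows in area by at least a factor $\kappa$, then so does $\sigma^{\rm D}$. The integral in (8) limits the effect of any region, such as the far tail, where this fails. In class (L) the same proof applies to single and to double dissociation separately.

### 3.2 Best possible bounds for the eikonal

In class (E) the function $v$ has two further properties:

$$\frac{v(\tau)}{(1-\tau)^2}\ \text{ is non-decreasing},\qquad \frac{v(\tau)}{\tau^2}\ \text{ is non-increasing}. \tag{10}$$

To see this, put $g_a=\gamma_i\gamma_k$ and take $\omega<\omega'$, with elastic amplitudes $\tau<\tau'$. First order the pairs by decreasing $g_a$, and set

$$x_a=\frac{e^{-g_a\omega}}{1-\tau},\qquad y_a=\frac{e^{-g_a\omega'}}{1-\tau'}.$$

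Both means equal 1, and $x_a$ and $y_a/x_a$ are non-decreasing. Since $\langle x_a^2\rangle=1+v(\tau)/(1-\tau)^2$, the Lemma gives the first property.

Next order the pairs by increasing $g_a$, and set

$$x_a=\frac{1-e^{-g_a\omega'}}{\tau'},\qquad y_a=\frac{1-e^{-g_a\omega}}{\tau}.$$

Now $d\ln(y/x)/d\ln g=\phi(g\omega)-\phi(g\omega')\ge0$, because $\phi(x)=x/(e^x-1)$ is decreasing. The Lemma gives the second property.

Properties (2) and (10) suggest two extreme forms:

$$v^-_q=\min\Big\{\tau(1-\tau),\ \frac{q}{1-q}(1-\tau)^2\Big\},\qquad v^+_w=\min\Big\{\tau(1-\tau),\ \frac{1-w}{w}\,\tau^2\Big\}. \tag{11}$$

The two branches meet at $\tau=q$ and $\tau=w$ respectively. In the first form, a fraction $q$ of the pairs turns black before the others begin to scatter. In the second, a fraction $1-w$ stays transparent until the others are black; for $\tau<w$ this is the quasi-eikonal [12].

We fix $q$ and $w$ by

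$$\int d\tau\,v^-_qf_1=\int d\tau\,v^+_wf_1=\sigma^{\rm D}_1 . \tag{12}$$

The integrals rise continuously and strictly from zero to the Pumplin limit, as $q$ goes from 0 to $h_1$ and as $w$ goes from 1 to 0. So there is a unique solution for any $\sigma^{\rm D}_1$ strictly between these limits.

**Result 2.** *Suppose that $f_2/f_1$ is non-decreasing for $0<\tau<h_1$. Then every model in class (E) satisfies*

$$\int d\tau\,v^-_qf_2\ \le\ \sigma^{\rm D}_2\ \le\ \int d\tau\,v^+_wf_2 . \tag{13}$$

*These are the infimum and the supremum over all models in (E) which have exactly the given elastic amplitudes and the given $\sigma^{\rm D}_1$.*

To prove (13), let $u$ be either $v-v_q^-$ or $v_w^+-v$.

- In the first case, $u\le0$ for $\tau\le q$ by (2), and $u/(1-\tau)^2$ is non-decreasing for $\tau\ge q$ by (10).
- In the second case, $u/\tau^2$ is non-decreasing for $\tau\le w$ by (10), and $u\ge0$ for $\tau\ge w$ by (2).

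So $u$ changes sign at most once, from negative to positive. Moreover $\int u f_1\,d\tau=0$ by (12).

If $u$ takes both signs below $h_1$, let $\kappa$ be the value of $f_2/f_1$ at the crossing point. Then $u\,(f_2-\kappa f_1)\ge0$ everywhere, including the region $\tau>h_1$ where $f_1=0$. Hence

$$\int d\tau\,uf_2=\int d\tau\,u\,(f_2-\kappa f_1)\ge0 .$$

Otherwise $u$ vanishes below $h_1$, and the same monotonicity gives $u\ge0$ above $h_1$. This proves (13). Models which approach the two limits are constructed in Appendix B.

The same argument, with $u=(\sigma^{\rm D}_1/\sigma_{{\rm el},1})\,\tau^2-v$, gives the weaker but simpler bound

$$\sigma^{\rm D}_2/\sigma_{{\rm el},2}\le\sigma^{\rm D}_1/\sigma_{{\rm el},1}. \tag{14}$$

### 3.3 The exponential cone

So far no shape has been assumed for the elastic amplitude. To obtain numbers we now approximate $d\sigma_{\rm el}/dt\propto e^{Bt}$, so that

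$$T=h\,e^{-b^2/2B},\qquad h=\frac{\sigma_{\rm tot}}{4\pi B},\qquad \sigma_{\rm el}=\pi Bh^2,\qquad f=\frac{2\pi B}{\tau}.$$

The ratio $f_2/f_1=B_2/B_1$ is constant, so both Results apply. Taking $\kappa=B_2/B_1$ in (8) gives

$$\frac{\sigma^{\rm D}_2}{B_2}\ \ge\ \frac{\sigma^{\rm D}_1}{B_1}. \tag{15}$$

That is, low-mass dissociation grows at least as fast as the elastic slope. In class (L), (9) gives

$$\frac{\sigma^{\rm D}_2}{B_2}\le\frac{\sigma^{\rm D}_1}{B_1}+\pi\big[(1-h_1)^2-(1-h_2)^2\big]. \tag{16}$$

In class (E), suppose that $\sigma_{{\rm el},1}/(\sigma_{{\rm el},1}+\sigma^{\rm D}_1)$ lies between $h_1$ and $h_2$, as it does below. By (12) this ratio equals $w$, and the upper limit in (13) becomes

$$\sigma^{\rm D}_2\le\pi B_2\left[\frac{\sigma^{\rm D}_1}{\sigma_{{\rm el},1}+\sigma^{\rm D}_1}-(1-h_2)^2\right]. \tag{17}$$

We take $\sigma_{\rm tot}=43.5$ mb and $B=13.0$ GeV$^{-2}$ at the ISR [13], and $\sigma_{\rm tot}=95.35$ mb and $B=19.73$ GeV$^{-2}$ at 7 TeV [14]. Then $h_1=0.684$, $h_2=0.988$, $\sigma_{{\rm el},1}=7.44$ mb, $\pi B_2=24.1$ mb and $B_2/B_1=1.52$. The resulting bounds are listed in Table 1.

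| $\sigma^{\rm D}$ at the ISR | lower bound (15) | upper bound (17), class (E) | upper bound (16), class (L) |
|---|---|---|---|
| 2.0 | 3.0 | 5.1 | 5.4 |
| 2.5 | 3.8 | 6.1 | 6.2 |
| 3.0 | 4.6 | 6.9 | 7.0 |

*Table 1: Bounds on $\sigma^{\rm D}$ at 7 TeV for an exponential cone. All entries are in mb. The ISR value refers to the vacuum-exchange contribution.*

Two channels are enough to come within 1% of the lower bounds in the Table, with the elastic amplitude unchanged (Appendix B).

We can also estimate how restrictive condition (6) is. For the cone, the Cauchy–Schwarz inequality gives

$$b_2-b_1\ge\sqrt{2(B_2-B_1)\ln(h_2/h_1)}=2.2\ {\rm GeV}^{-1}.$$

With $\alpha'_P=0.08$ GeV$^{-2}$, as in model 1 of [3], it therefore suffices that $2\mu+\nu\le2.9$ GeV. This is a large scale for the $b$ dependence of a soft opacity.

## 4 A pole model and description of data

The constructions of Appendix B adjust $\omega(b,s)$ to the elastic amplitude, so their pomeron need not be a pole. We now show that the slow growth survives for a true pole with constant couplings.

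Take two eigenstates in (4), with probabilities $0.95$ and $0.05$ and couplings $\gamma_1=1$ and $\gamma_2=9$. For a linear trajectory and an exponential residue,

$$\omega=z\,e^{-b^2/4R^2},\qquad R^2=R_1^2+\alpha'_P\ln\frac{s}{s_1},\qquad zR^2=z_1R_1^2\Big(\frac{s}{s_1}\Big)^{\Delta}. \tag{18}$$

With $\sqrt{s_1}=62.5$ GeV we choose

$$\Delta=0.115,\qquad \alpha'_P=0.18\ {\rm GeV}^{-2},\qquad R_1^2=4.8\ {\rm GeV}^{-2},\qquad z_1=0.9 .$$

These six parameters were selected by hand to match the ISR and 7 TeV cross sections; no $\chi^2$ fit was made. The entries of Table 2 follow from the closed formulae of Appendix C.

| $\sqrt s$ (TeV) | $R^2$ | $z$ | $\sigma_{\rm tot}$ | data | $\sigma_{\rm el}$ | data | $\sigma^{\rm D}$ |
|---|---|---|---|---|---|---|---|
| 0.0625 | 4.800 | 0.900 | 43.5 | $43.5\pm0.3$ | 7.5 | $7.5\pm0.2$ | **2.09** |
| 0.546 | 5.580 | 1.274 | 63.7 | $61.9\pm1.5$ | 13.3 | $13.3\pm0.6$ | 2.53 |
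| 7 | 6.499 | 1.968 | 96.7 | $95.4\pm1.4$; $98.0\pm2.5$ | 24.6 | $24.0\pm0.6$; $25.1\pm1.1$ | **3.00** |
| 13 | 6.722 | 2.194 | 106.3 | $104.7\pm1.1$; $110.6\pm3.4$ | 28.3 | $27.3\pm0.5$; $31.0\pm1.7$ | 3.11 |

*Table 2: The pole model. Cross sections are in mb and $R^2$ is in GeV$^{-2}$. The data are from [13] and [15], and at the LHC from ATLAS [14] followed by TOTEM [1].*

From the ISR to 7 TeV, $\sigma^{\rm D}$ grows by a factor 1.43. In [3] the factor is 2.36 in the constant-coupling fit tuned to minimise it, and 1.50 in the preferred fit with running couplings.

The mechanism is simple. The rare state is already black over most of the disc at the ISR. It contributes through a ring of fixed width in $b^2/R^2$, so $\sigma^{\rm D}$ is nearly proportional to $R^2$. Unitarisation greatly reduces the disparity in the couplings: at the ISR the two eigenstates have cross sections of 39 and 131 mb on a proton.

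The model also shows the size of the error made by the cone approximation. For (18) we have exactly $f_2/f_1=R_2^2/R_1^2=1.35$, so the rigorous lower limit on the growth factor is 1.35. The ratio of the model's mean slopes, $\sigma_{\rm tot}^2/16\pi\sigma_{\rm el}$, is 1.51. We should therefore allow a shape uncertainty of order 10% in Table 1. For a given elastic profile, (8), (9) and (13) are free of it.

A Gaussian opacity is not expected to describe the diffractive dip (see [16] for the one-channel case), and we do not claim that this model does.

## 5 Discussion and Conclusions

We can now answer the two questions of the Introduction.

**Slow growth.** A rise from about 2 to about 3 mb is compatible with constant couplings. The 5 mb found in [3] is not a lower limit on such models. For the factorised eikonal it lies near the top of the allowed window. The position within the window is set by the asymmetry of the distribution of couplings: rare strong states give the bottom, and nearly transparent states give the top.

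A flat cross section is a different matter. Model 3 of [3] has a growth factor of 1.11, far below (15). A saturation scale fixed by the local density cannot produce this, since it merely moves the grey rim outwards. A confirmed violation of (8) would require one of the following:

- a non-vacuum contribution at the ISR, as considered in [3];
- couplings which change with energy even at fixed local density;
- eigenstates with different shapes which violate the conditions of class (O).

Some condition on the shapes is indeed necessary. Take $\Omega_{ik}=s^\Delta[\omega_0(b)+(\epsilon_i+\epsilon_k)\eta(b)]$, where $\Delta>0$, $\omega_0>0$, $\epsilon_i\ge0$, and $\eta\ge0$ vanishes beyond a fixed radius. All the dispersion then lies in a disc which turns black, and $\sigma^{\rm D}\to0$.

**Fast growth.** If $\sigma^{\rm D}/\sigma_{\rm el}=1/3$ at the ISR, then (17) limits this ratio to about $1/4$ at 7 TeV. So a factorised eikonal cannot keep it at one third, however many channels are used. The 8 TeV value of [2] lies above the whole window, although its error is still too large to establish a conflict.

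Similarly, when (14) applies, $\sigma^{\rm D}$ can rise between 7 and 13 TeV by at most the 14% (ATLAS) or 24% (TOTEM) seen in $\sigma_{\rm el}$. This excludes, within class (E), the apparent tripling which was noted as a puzzle in [6]. Such comparisons must be made at a fixed upper limit on the dissociated mass.

Our results have limits. The upper bounds need a common profile. We have not checked that the particular form factors of [3] belong to class (O), and the pion-loop term in that trajectory is not covered, although the constant-coupling fits of [3, 6] all obey (15). We have not refitted the dip region or high-mass dissociation with a rare strong eigenstate.

We conclude that, in the factorised eikonal with any number of channels, elastic scattering and the ISR measurement confine $\sigma^{\rm D}$ at 7 TeV to a window about 2 mb wide. The slow growth previously ascribed to running couplings lies at its lower edge and is obtained with constant ones.

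## Appendix A: Ordered eigenstates

Fix $\tau<h_1$ and write $b_j=b_j(\tau)$. We first show that

$$r_a(b_2,s_2)\ge r_a(b_1,s_1). \tag{19}$$

If $\alpha'_P=0$, the ratio $r_a$ does not depend on $s$. Also $b_2\ge b_1$, since $\Delta\ge0$. So (19) follows from the monotonicity of $r_a$.

Otherwise put $\lambda=\alpha'_P\ln(s_2/s_1)$ and $G(\boldsymbol x)=e^{-x^2/4\lambda}/4\pi\lambda$. Pole exchange gives the convolution

$$\Omega_a(s_2)=(s_2/s_1)^\Delta\;G*\Omega_a(s_1).$$

Choose a unit vector $\boldsymbol e$ and put $\boldsymbol b_2=b_2\boldsymbol e$. Then

$$r_a(b_2,s_2)=\mathrm E\,[\,r_a(|\boldsymbol x|,s_1)\,],$$

where $\mathrm E$ is the average over $\boldsymbol x$ with weight proportional to $G(\boldsymbol b_2-\boldsymbol x)\,\Omega_a(\boldsymbol x,s_1)$.

Completing the square in $G$ gives

$$\mathrm E\,[e^{-\nu\boldsymbol e\cdot\boldsymbol x}]=e^{-\nu b_2+\lambda\nu^2}\,\frac{\Omega_a(\boldsymbol b_2-2\lambda\nu\boldsymbol e,\,s_2)}{\Omega_a(\boldsymbol b_2,\,s_2)} .$$

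By (5), $\Omega_a(\boldsymbol x-\boldsymbol y)\le e^{\mu|\boldsymbol y|}\,\Omega_a(\boldsymbol x)$ at $s_1$. Convolution preserves this inequality, so the last ratio is at most $e^{2\lambda\nu\mu}$. Using $|\boldsymbol x|\ge\boldsymbol e\cdot\boldsymbol x$ and (6), we obtain

$$\mathrm E\,[e^{-\nu|\boldsymbol x|}]\le e^{-\nu[\,b_2-\lambda(\nu+2\mu)]}\le e^{-\nu b_1}.$$

Now write $r_a(b,s_1)=\psi(y)$ with $y=e^{-\nu b}$. The function $\psi$ is non-increasing. It is also convex, because $\nu^2y^2\psi''=\partial_b^2r_a+\nu\,\partial_br_a\ge0$ by (5). Jensen's inequality gives

$$r_a(b_2,s_2)\ge\psi\big(\mathrm E\,[e^{-\nu|\boldsymbol x|}]\big)\ge\psi(e^{-\nu b_1})=r_a(b_1,s_1),$$

which is (19).

It follows that $\Omega_a(b_2,s_2)/\Omega_a(b_1,s_1)$ is non-decreasing in $a$. Hence $T_a(b_2,s_2)-T_a(b_1,s_1)$ changes sign at most once, from negative to positive. Both sets of amplitudes have mean $\tau$, and $T_a(b_1,s_1)$ is non-decreasing in $a$. The Lemma then gives (7).

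## Appendix B: Models which approach the bounds

For any choice of $p_i$ and $\gamma_i$, the function $\langle1-e^{-g_a\omega}\rangle$ increases from 0 to 1 with $\omega$. We may therefore define $\omega(b,s)$ by equating it to the given $T(b,s)$. The elastic amplitude is then reproduced exactly, at all $t$ and $s$.

**Lower limit.** Take one eigenstate with $\gamma_0=1$ and $p_0^2=1-q$. Add $n$ states with $\gamma_j=K^j$ and $p_j=(1-p_0)/n$, for $j=1,\dots,n$, where $K$ is large. The pairs fall into levels with $g=K^m$. Level 0 has weight $1-q$, and every other level has weight

$$W_m\le\frac{2p_0(1-p_0)+(1-p_0)^2}{n}\le\frac1n .$$

For given $\omega$, at most one level has $K^{-1/2}<K^m\omega<K^{1/2}$. So, up to errors of order $K^{-1/2}$, one level $m$ has some amplitude $x\in[0,1]$, the higher levels are black, and the lower levels are transparent. There are two cases.

- If $m=0$, then $T=q+(1-q)x$ and $V=q(1-q)(1-x)^2=v_q^-(T)$.
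- If $m\ge1$, then $T\le q$ and $T(1-T)-V=W_m\,x(1-x)\le1/(4n)$.

Hence $v\to v_q^-$ as $n,K\to\infty$, uniformly in $\tau$ and $q$. The integrals (3) converge as well, since $v\le\tau$ and $\int\tau f_j\,d\tau=\sigma_{{\rm tot},j}/2$.

At finite $n$ and $K$, $\sigma_1^{\rm D}$ is continuous in $q$, and its limit is strictly monotonic in $q$. A vanishing shift of $q$ therefore restores the prescribed $\sigma_1^{\rm D}$ exactly.

**Upper limit.** Take instead $p_0^2=w$ and $\gamma_j=K^{-j}$, so that level 0 is the strongest. When this is the grey level, $T=wx$ and $V=w(1-w)x^2=v_w^+(T)$. In all other cases $T\ge w$, and $V$ is within $1/(4n)$ of $T(1-T)$. The argument is completed as before.

**Two channels.** Put $n=1$ in the first construction and let $K\to\infty$. For $\tau>q$ we still have $v=v_q^-$. For $\tau<q$ only a fraction $q$ of the pairs scatters, so $v\ge\tau^2(1-q)/q$ by the Cauchy–Schwarz inequality.

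Define $I(x,y)=\int_x^y(1-\tau)^2\,d\tau/\tau$. For the exponential cone,

$$\frac{\sigma_2^{\rm D}}{B_2}-\frac{\sigma_1^{\rm D}}{B_1}=\frac{2\pi q}{1-q}\,I(h_1,h_2),\qquad \frac{\sigma_1^{\rm D}}{B_1}\ge\frac{2\pi q}{1-q}\,I(q,h_1)+\pi q(1-q).$$

With the inputs of Section 3.3, $I(h_1,h_2)=0.014$ and $I(0.05,h_1)=1.58$. The choice $q=0.05$ already gives $\sigma_1^{\rm D}>3.3$ mb, so every row of Table 1 is reached with $q<0.05$. The relative excess over (15) is then less than $0.014/1.58<1\%$.

## Appendix C: Formulae for the pole model

For the profile (18),

$$\int d^2b\,(1-e^{-g\omega})=4\pi R^2\,{\rm Ein}(gz),$$

where ${\rm Ein}(x)=\int_0^x(1-e^{-u})\,du/u=\ln x+0.5772+E_1(x)$. We use $T_aT_c=T_a+T_c-(1-e^{-(g_a+g_c)\omega})$ and $V=\sum_{a<c}P_aP_c(T_a-T_c)^2$ to find

$$\sigma_{\rm tot}=8\pi R^2\,\langle{\rm Ein}(g_az)\rangle,\qquad \sigma_{\rm el}+\sigma^{\rm D}=4\pi R^2\,\langle2\,{\rm Ein}(g_az)-{\rm Ein}(2g_az)\rangle ,$$

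$$\sigma^{\rm D}=4\pi R^2\sum_{a<c}P_aP_c\big[\,2\,{\rm Ein}((g_a+g_c)z)-{\rm Ein}(2g_az)-{\rm Ein}(2g_cz)\big].$$

In Section 4 the couplings are $g=1,\,9,\,81$, with weights $0.9025,\ 0.095,\ 0.0025$. For $z\ge0.9$ we may drop all terms $E_1(x)$ with $x\ge9z$, since these are below $4\times10^{-5}$. This leaves

$$\frac{\sigma_{\rm tot}}{8\pi R^2}=\ln z+0.7969+0.9025\,E_1(z),$$

$$\frac{\sigma_{\rm el}}{4\pi R^2}=\ln z+0.0091+1.805\,E_1(z)-0.8145\,E_1(2z),$$

$$\frac{\sigma^{\rm D}}{4\pi R^2}=0.0947-0.0880\,E_1(2z).$$

Table 2 follows from tabulated values of $E_1$, with $1\ {\rm GeV}^{-2}=0.3894$ mb.
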